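\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Whitham solitary waves by direct maximisation]{Solitary waves of the Whitham equation by direct maximisation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnesen, Ehrnstr\"om and Stefanov obtained a family of bell-shaped solitary waves of the Whitham equation by maximising the dispersive energy under an Orlicz-type constraint. We give a short proof of their main theorem. It rests on the fact that the ratio of energy to constraint grows when a profile is stretched. Together with Fatou's lemma, this yields maximisers directly on the real line, and it also shows that the wave speed is supercritical. The approximation by bounded intervals and the long a priori estimate of the original proof are not needed. As a complement, we show that a highest wave is never a maximiser.
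\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short route to a variational existence theorem for the Whitham equation \cite{Whitham},
\[
\eta_t+K*\eta_x+(\eta^2)_x=0,\qquad \widehat K(\xi)=m(\xi)=\Big(\frac{\tanh \xi}{\xi}\Big)^{1/2}.
\]
Its solitary waves $\eta=\varphi(x-\mu t)$ are the decaying solutions of
\begin{equation}\label{eq:steady}
K*\varphi=\mu\varphi-\varphi^2.
\end{equation}
Small ones were found by Ehrnstr\"om--Groves--Wahl\'en \cite{EGW} through constrained minimisation, and by Stefanov--Wright \cite{SW} through a perturbation argument. Families that reach a highest wave, $\max\varphi=\mu/2$, are due to Truong--Wahl\'en--Wheeler \cite{TWW}, who use global bifurcation, and to Ehrnstr\"om--Nik--Walker \cite{ENW}, who take limits of periodic waves. Both draw on the study of highest waves by Ehrnstr\"om--Wahl\'en \cite{EW}.

Building on work of Stefanov--Kevrekidis on granular chains \cite{SK}, Arnesen--Ehrnstr\"om--Stefanov \cite{AES} introduced a variational construction that is not confined to small waves. For $\alpha>0$, let $\Psi_\alpha$ be the even function given by
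\[
\Psi_\alpha(y)=\begin{cases}\alpha y^2-\frac13y^3, & 0\le y\le\alpha,\\[2pt]
\frac23\alpha^3+\alpha^2(y-\alpha)+(y-\alpha)^3, & y\ge\alpha,\end{cases}
\]
and consider
\begin{equation}\label{eq:problem}
J_\alpha^2=\sup\Big\{\ip{f}{K*f}\colon \int_\R\Psi_\alpha(f)\dd x=1\Big\}.
\end{equation}
The constraint describes the unit sphere of the Orlicz gauge norm used in \cite{AES}. The main result there, \cite[Theorem~5.2]{AES}, turns maximisers with $f\le\alpha$ into a family of solitary waves, indexed by all $\alpha$ from a threshold $\alpha_0$ onwards.

The proof in \cite{AES} first solves \eqref{eq:problem} on bounded intervals. Passing to the line requires uniform decay, which comes from the inequality $\ip{f}{\Psi_\alpha'(f)}<2$. That inequality is derived from the hardest step of the paper, a lengthy redistribution of mass \cite[Proposition~3.6]{AES}.

Our idea is to study the \emph{quotient} of energy and constraint, which increases under dilation. A maximiser therefore also beats every function with a smaller value of the constraint. We use this twice. It prevents a loss of mass along maximising sequences, with no decay estimate beyond the one that comes with being bell-shaped. And comparing a maximiser $f$ with $\theta f$, $\theta<1$, gives $\ip{f}{\Psi_\alpha'(f)}\le2$ at once, which is all that is needed. The pointwise bound on maximisers that \cite[Proposition~3.6]{AES} provides is not part of the main theorem, and we neither use nor reprove it.

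No result of \cite{AES} is used below, but several ideas are. Besides the problem itself, these are the dilation argument, used there for the monotonicity of $\alpha J_\alpha^2$, the long-wave test function, the difference formula behind \eqref{eq:split}, the treatment of the threshold, and the arguments for $\mu<2$ and for the $L^1$-bound. Combining rearrangement with Helly's theorem is a technique of Lieb \cite{Lieb}, and following Fatou's lemma by a dilation goes back at least to Berestycki--Lions \cite{BL}. That a strict energy inequality restores compactness is the principle of Lions \cite{Lions}. Closest to our use of it are the works of Herrmann \cite{Herrmann} and Herrmann--Matthies \cite{HM} on unimodal solutions of convolution equations, whose hypotheses do not cover the present problem.

Section~\ref{sec:prelim} collects what we need about $K$ and $\Psi_\alpha$. Section~\ref{sec:var} solves \eqref{eq:problem}, and Section~\ref{sec:alpha} treats the parameter $\alpha$. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:waves}, and its proof uses only textbook theorems. We end with a complement, which relies on \cite{EMV} and is not part of that proof: a maximiser never gives a highest wave. This answers a question left open in \cite[Remark~4.6]{AES}.

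\section{Preliminaries}\label{sec:prelim}
Functions are real-valued, $\|\cdot\|_p$ is the norm of $L^p(\R)$, and $\hat u(\xi)=\int u(x)e^{-ix\xi}\dd x$. A function is \emph{bell-shaped} if it is even, non-negative, and non-increasing on $(0,\infty)$.

\subsection{The kernel}
The symbol $m$ is even and strictly decreasing on $[0,\infty)$, and $\tanh$ is increasing. Hence
\begin{equation}\label{eq:m-dilate}
m(\xi)<m(\xi/t)\le\sqrt t\,m(\xi),\qquad t>1,\quad \xi\ne0.
\end{equation}
From $\xi-\frac13\xi^3\le\tanh\xi\le\min(\xi,1)$ for $\xi\ge0$ we also get
\begin{equation}\label{eq:m-bounds}
1-\tfrac13\xi^2\le m(\xi)\le\min(1,|\xi|^{-1/2}),\qquad \|K*K\|_2^2=\frac1{2\pi}\int m^4\dd\xi\le\frac2\pi.
\end{equation}
The properties of $K$ in the next lemma, and the idea of deriving them from complete monotonicity, are from \cite{EW}.

\begin{lemma}\label{lem:K}
The kernel $K$ is even, positive, and strictly decreasing on $(0,\infty)$, with $\int K\dd x=1$. If $u\in L^2\cap L^\infty$ is bell-shaped and non-zero, then $K*u$ is continuous, even, positive, and strictly decreasing on $[0,\infty)$.
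\end{lemma}

\begin{proof}
Put $g(\lambda)=m(\sqrt\lambda)$, $a_n=(n-\frac12)^2\pi^2$ and $b_n=n^2\pi^2$. The product formulas for $\sinh$ and $\cosh$ give
\[
-g'(\lambda)=g(\lambda)\cdot\frac12\sum_{n\ge1}\frac{b_n-a_n}{(\lambda+a_n)(\lambda+b_n)}.
\]
The derivatives of the sum alternate in sign, so $(-1)^kg^{(k)}\ge0$ for all $k$, by Leibniz' rule and induction. By Bernstein's theorem \cite[Theorem~1.4]{SSV}, such a function is the Laplace transform of a positive measure $\nu$ on $[0,\infty)$; that is, $m(\xi)=\int e^{-t\xi^2}\dd\nu(t)$. Here $\nu$ has mass $m(0)=1$, and $\nu(\{0\})=\lim_{\xi\to\infty}m(\xi)=0$. So $K$ is an average of centred Gaussian densities, which proves the first claim.

Continuity of $K*u$ holds because $K\in L^1$ and $u\in L^\infty$. By the layer cake formula, the other properties need only be checked for $u=\chi_{[-r,r]}$. Then $K*u(x)=\int_{x-r}^{x+r}K\dd y$ is even and positive, with derivative $K(x+r)-K(x-r)<0$ for a.e.\ $x>0$.
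\end{proof}

\subsection{The constraint}
Write $\Psi=\Psi_1$, so that $\Psi_\alpha(\alpha y)=\alpha^3\Psi(y)$. The function $\Psi$ is comparable to $y^2+|y|^3$, and $\Psi''$ is globally Lipschitz. The derivative $\Psi'$ equals $2y-y^2$ on $[0,1]$ and $1+3(y-1)^2$ on $[1,\infty)$, and is an increasing homeomorphism of $[0,\infty)$. For $y\ge0$,
\begin{equation}\label{eq:Psi}
y^2\le2\Psi(y),\qquad y\le\tfrac{13}{12}\Psi'(y),\qquad G(y):=y^2-\Psi(y)\le\tfrac43\min(1,y^3).
\end{equation}
This is clear for $y\le1$. For $y=1+w\geq 1$, the three inequalities read $\frac13-w^2+2w^3\ge0$, $1-12w+39w^2\ge0$ and $(1-w)^2(1+w)\ge0$.

\section{The variational problem}\label{sec:var}
On the Banach space $X=L^2\cap L^3$, define
\[
Q(u)=\ip{u}{K*u}=\frac1{2\pi}\int m|\hat u|^2\dd\xi,\qquad P(u)=\int\Psi(u)\dd x,
\]
and $R(u)=Q(u)/P(u)$ for $u\ne0$. Both $Q$ and $P$ are of class $C^2$; for $P$ this follows from Taylor's formula and H\"older's inequality. Moreover,
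\begin{equation}\label{eq:QP}
0<Q(u)<\|u\|_2^2\le2P(u),\qquad u\ne0.
\end{equation}
The substitution $f=\alpha u$ turns \eqref{eq:problem} into
\begin{equation}\label{eq:Lambda}
\Lambda_\alpha:=\alpha J_\alpha^2=\sup\{R(u)\colon P(u)=\alpha^{-3}\}\le2.
\end{equation}
We work with $u$ until Section~\ref{sec:waves}. The condition $f\le\alpha$ becomes $u\le1$.

\subsection{Dilations}
For $u\ne0$, let $u_t=u(\cdot/t)$. Then
\begin{equation}\label{eq:dilate}
P(u_t)=tP(u),\qquad R(u_t)=\frac1{2\pi P(u)}\int m(\xi/t)|\hat u(\xi)|^2\dd\xi,
\end{equation}
and \eqref{eq:m-dilate} gives
\begin{equation}\label{eq:R-dilate}
R(u)<R(u_t)\le\sqrt t\,R(u),\qquad t>1.
\end{equation}
Choosing $t$ so that $P(u_t)=\alpha^{-3}$, we obtain the key fact:
\begin{equation}\label{eq:key}
0<P(u)<\alpha^{-3}\quad\Longrightarrow\quad R(u)<\Lambda_\alpha.
\end{equation}

\begin{lemma}\label{lem:lower}
For all $\alpha>0$, one has $\Lambda_\alpha\ge1+\frac1{12}\min(1,\alpha^{-2})$.
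\end{lemma}

\begin{proof}
Let $\varepsilon=\min(1,\alpha^{-1})$ and $u(x)=\frac12\varepsilon^2e^{-\varepsilon|x|/4}$. Then $u\le1$ and $P(u)<\|u\|_2^2=\varepsilon^3\le\alpha^{-3}$. By \eqref{eq:m-bounds},
\[
Q(u)-P(u)\ge\tfrac13\|u\|_3^3-\tfrac13\|u'\|_2^2=\big(\tfrac19-\tfrac1{48}\big)\varepsilon^5>\tfrac1{12}\varepsilon^5.
\]
Thus $R(u)>1+\frac1{12}\varepsilon^2$, and \eqref{eq:key} applies.
\end{proof}

\subsection{Existence of maximisers}
We allow the parameter to vary in the next result, so that it also covers the threshold in Section~\ref{sec:alpha}.

\begin{proposition}\label{prop:exist}
Let $\alpha_n\to\alpha>0$, and let $u_n$ be bell-shaped functions with $P(u_n)=\alpha_n^{-3}$ and $R(u_n)\to\Lambda_\alpha$. Then a subsequence converges a.e.\ to a bell-shaped maximiser of \eqref{eq:Lambda}. In particular, a bell-shaped maximiser exists for every $\alpha>0$.
\end{proposition}

\begin{proof}
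Since $u_n$ is bell-shaped, $2|x|u_n(x)^2\le\|u_n\|_2^2\le2\alpha_n^{-3}$. By Helly's selection theorem for monotone functions, a subsequence converges at every $x\ne0$ to a bell-shaped function $u$. Fatou's lemma gives $P(u)\le\alpha^{-3}$, so $u\in X$.

As $\int K\dd x=1$, every $v\in X$ satisfies
\begin{equation}\label{eq:split}
Q(v)-P(v)=\int G(v)\dd x-\frac12\iint K(x-y)\big(v(x)-v(y)\big)^2\dd x\dd y.
\end{equation}
By \eqref{eq:Psi}, the functions $G(u_n)$ lie below a fixed integrable function $C\min(1,|x|^{-3/2})$. Fatou's lemma therefore applies to both terms of \eqref{eq:split}, and
\[
Q(u)-P(u)\ge\lim_{n\to\infty}\big(Q(u_n)-P(u_n)\big)=(\Lambda_\alpha-1)\alpha^{-3}.
\]
The right-hand side is positive by Lemma~\ref{lem:lower}, so $u\ne0$. Dividing by $P(u)\le\alpha^{-3}$ gives $R(u)\ge\Lambda_\alpha$. By \eqref{eq:key}, this forces $P(u)=\alpha^{-3}$, and $u$ is a maximiser.

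For the last claim, let $v^\#$ denote the bell-shaped rearrangement of $|v|$. Then $P(v^\#)=P(v)$. Since $K$ is bell-shaped, the Riesz rearrangement inequality \cite[Theorem~3.7]{LL} gives $Q(v)\le Q(|v|)\le Q(v^\#)$. So there is a bell-shaped maximising sequence.
\end{proof}

\begin{remark}
As in \cite{AES}, we consider only bell-shaped maximisers. Nothing is lost by this. Any maximiser $v$ has $Q(v)=Q(|v|)=Q(v^\#)$. The first equality gives $v$ a fixed sign. The second makes $|v|$ a translate of $v^\#$, by the equality case of the Riesz inequality for strictly decreasing kernels \cite[Theorem~3.9]{LL}.
\end{remark}

\subsection{The Euler--Lagrange equation}

\begin{lemma}\label{lem:EL}
Every bell-shaped maximiser $u$ of \eqref{eq:Lambda} has a representative that is continuous, positive, and strictly decreasing on $[0,\infty)$. It satisfies
\begin{equation}\label{eq:EL}
K*u=\frac\mu2\,\Psi'(u),\qquad \mu=\frac{2Q(u)}{\ip{u}{\Psi'(u)}}\ge\Lambda_\alpha>1,
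\end{equation}
and
\begin{equation}\label{eq:sup}
\Psi'(u(0))^2\le12\|u\|_2^2/\mu^4\le24\alpha^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $P'(u)u=\ip{u}{\Psi'(u)}>0$, the Lagrange multiplier rule gives the equation, and testing against $u$ gives the value of $\mu$. For $0<\theta<1$ we have $P(\theta u)<\alpha^{-3}$, so $R(\theta u)<R(u)$ by \eqref{eq:key}. As $Q$ is quadratic, this means that $P(\theta u)>\theta^2P(u)$. Hence
\[
\ip{u}{\Psi'(u)}=\lim_{\theta\nearrow1}\frac{P(u)-P(\theta u)}{1-\theta}\le2P(u),
\]
which is the inequality $\mu\ge\Lambda_\alpha$.

Next, \eqref{eq:Psi} and the equation give $u\le\frac{13}{6\mu}K*u$. We insert this into the equation and use Cauchy--Schwarz and \eqref{eq:m-bounds}:
\[
\Psi'(u)=\frac2\mu K*u\le\frac{13}{3\mu^2}\,K*K*u\le\frac{13}{3\mu^2}\sqrt{\frac2\pi}\,\|u\|_2\qquad\text{a.e.}
\]
Thus $u$ is bounded, and $u=(\Psi')^{-1}(\frac2\mu K*u)$ has the stated shape by Lemma~\ref{lem:K}. Finally, \eqref{eq:sup} follows from $\frac{338}{9\pi}<12$ and \eqref{eq:QP}.
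\end{proof}

\section{Dependence on \texorpdfstring{$\alpha$}{alpha}}\label{sec:alpha}
The threshold of \cite{AES} is
\[
\alpha_0=\inf\{\beta>0\colon\text{for each $\alpha>\beta$, some bell-shaped maximiser has $u(0)<1$}\}.
\]

\begin{lemma}\label{lem:mono}
The function $\alpha\mapsto\Lambda_\alpha$ is continuous and strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\alpha<\beta$. Dilation by $t=(\beta/\alpha)^3$ maps $\{P=\beta^{-3}\}$ onto $\{P=\alpha^{-3}\}$. Since $\Lambda_\beta$ is attained, \eqref{eq:R-dilate} yields $\Lambda_\beta<\Lambda_\alpha\le(\beta/\alpha)^{3/2}\Lambda_\beta$.
\end{proof}

\begin{proposition}\label{prop:threshold}
One has $0<\alpha_0<3$ and $\Lambda_{\alpha_0}<\frac32$, and for $\alpha=\alpha_0$ there is a bell-shaped maximiser with $u(0)\le1$.
\end{proposition}

\begin{proof}
If $\alpha^3>24$, then \eqref{eq:sup} gives $u(0)<1$ for every bell-shaped maximiser. So $\alpha_0<3$.

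If a bell-shaped maximiser satisfies $u\le1$, then $P(u)\ge\frac23\|u\|_2^2>\frac23Q(u)$, and so $\Lambda_\alpha<\frac32$. On the other hand, let $v=\frac32\chi_{[0,1]}$. By \eqref{eq:dilate}, $R(v_t)\to\|v\|_2^2/P(v)=\frac{54}{31}>\frac32$ as $t\to\infty$. Hence $\Lambda_\alpha>\frac32$ for small $\alpha$, and $\alpha_0>0$.

Now take $\alpha_n\searrow\alpha_0$ and bell-shaped maximisers $u_n<1$ for these parameters. By Lemma~\ref{lem:mono}, $R(u_n)\to\Lambda_{\alpha_0}$. Proposition~\ref{prop:exist} then gives a bell-shaped maximiser $u\le1$ for $\alpha_0$, and $\Lambda_{\alpha_0}<\frac32$ as above.
\end{proof}

\begin{remark}
Although the main theorem does not require it, a few more lines give $\alpha_0\le12^{1/3}<2.29$, compared with about $2.385$ in \cite[Proposition~4.3]{AES}. Suppose that a bell-shaped maximiser has $u(0)=1+w$ with $w\ge0$. Then
\[
u^2+u\Psi'(u)=3\Psi(u)+4(u-1)_+^2\le(3+6w^2)\Psi(u),
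\]
because $\Psi(u)\ge\frac23$ where $u\ge1$. Integrate, and use $\ip{u}{\Psi'(u)}=2\Lambda_\alpha\alpha^{-3}/\mu>2\alpha^{-3}/\mu$ and $3-2/\mu\le\mu^2$. With \eqref{eq:sup}, this gives
\[
\alpha^3\|u\|_2^2<3-\tfrac2\mu+6w^2\le\mu^2(1+3w^2)^2=\mu^2\Psi'(u(0))^2\le12\|u\|_2^2.
\]
So for $\alpha^3\ge12$, all bell-shaped maximisers satisfy $u(0)<1$.
\end{remark}

\section{Solitary waves of the Whitham equation}\label{sec:waves}
We now return to the variable $f=\alpha u$ and prove \cite[Theorem~5.2]{AES}, with explicit constants. As in that paper, the curve in part (iii) arises from choosing one maximiser for each $\alpha$, and continuity of this choice is not asserted.

\begin{theorem}\label{thm:main}
Problem \eqref{eq:problem} has a bell-shaped maximiser for each $\alpha>0$, and $0<\alpha_0<\infty$. Given any bell-shaped maximiser $f_\alpha$ with $f_\alpha(0)\le\alpha$, put
\begin{equation}\label{eq:formulas}
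\varphi=\frac{J_\alpha^2f_\alpha}{2-\frac13\int f_\alpha^3\dd x},\qquad
\mu=\frac{2\alpha J_\alpha^2}{2-\frac13\int f_\alpha^3\dd x}.
\end{equation}
\begin{itemize}
\item[(i)] The function $\varphi$ solves \eqref{eq:steady} with speed $\mu\in(1,2)$. It is continuous, even, and strictly decreasing on $[0,\infty)$, with
\[
0<\varphi\le\frac\mu2\qquad\text{and}\qquad\frac{f_\alpha}{2\alpha}<\varphi<\frac{f_\alpha}\alpha.
\]
If $f_\alpha(0)<\alpha$, then $\varphi<\frac\mu2$ and $\varphi$ is smooth.
\item[(ii)] If $\alpha\ge1$, then $\|\varphi\|_p\le24\alpha^{-1}$ for all $p\in[1,\infty]$, and $\|\varphi\|_p\le5\alpha^{-3/2}$ for all $p\in[2,\infty]$. Also $\mu<1+5\alpha^{-3/2}$, so that $\mu\to1$ as $\alpha\to\infty$.
\item[(iii)] There is an injective curve $[\alpha_0,\infty)\ni\alpha\mapsto\varphi$ of such solutions. Its waves are smooth with $\varphi<\frac\mu2$ for $\alpha>\alpha_0$, and $\varphi(0)\le\frac\mu2$ for $\alpha=\alpha_0$.
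\item[(iv)] On $[\alpha_0,\infty)$, the function $\alpha\mapsto\alpha J_\alpha^2$ is continuous and strictly decreasing, takes values in $(1,\frac32)$, and tends to $1$ as $\alpha\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The first sentence follows from Propositions~\ref{prop:exist} and~\ref{prop:threshold}. Let $u=f_\alpha/\alpha\le1$. Then $\Psi'(u)=2u-u^2$, and
\[
\ip{u}{\Psi'(u)}=2P(u)-\tfrac13\int u^3\dd x=\alpha^{-3}\Big(2-\tfrac13\int f_\alpha^3\dd x\Big).
\]
Since $Q(u)=\alpha^{-2}J_\alpha^2$, the number $\mu$ in \eqref{eq:formulas} is the multiplier in \eqref{eq:EL}, and $\varphi=\frac\mu2u$.

(i) Multiplying \eqref{eq:EL} by $\frac\mu2$ gives \eqref{eq:steady}. The shape of $\varphi$ comes from Lemma~\ref{lem:EL}, and $\varphi\le\frac\mu2$, with strict inequality if $u(0)<1$. At the crest we have $\mu\varphi(0)-\varphi(0)^2=K*\varphi(0)<\varphi(0)$. Thus
\begin{equation}\label{eq:speed}
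1<\Lambda_\alpha\le\mu<1+\varphi(0)\le1+\frac\mu2.
\end{equation}
It follows that $\mu\in(1,2)$, and hence that $\frac12u<\varphi<u$.

Suppose that $\varphi(0)<\frac\mu2$. Then $\varphi=F(K*\varphi)$ with $F(z)=\frac\mu2-(\frac{\mu^2}4-z)^{1/2}$, and $K*\varphi$ takes values in a compact subset of $[0,\frac{\mu^2}4)$. Modifying $F$ away from this set, we may take it to be smooth on $\R$, with $F(0)=0$. Composition with such a function preserves $H^s\cap L^\infty$ for every $s>0$ \cite[Theorem~2.87]{BCD}. By \eqref{eq:m-bounds}, convolution with $K$ maps $H^s\cap L^\infty$ into $H^{s+1/2}\cap L^\infty$. Starting from $s=0$, we find that $\varphi\in H^s$ for all $s$.

(ii) By \eqref{eq:QP} and \eqref{eq:sup},
\[
\|\varphi\|_2^2\le\|u\|_2^2\le2\alpha^{-3},\qquad \varphi(0)\le u(0)\le\Psi'(u(0))\le5\alpha^{-3/2}.
\]
With \eqref{eq:speed}, this gives the bound on $\mu$. Iterating $\varphi=\mu^{-1}(\varphi^2+K*\varphi)$ yields $\varphi=\sum_{j\ge0}\mu^{-j-1}(K*)^j\varphi^2$, since the remainder after $n$ steps is at most $\mu^{-n}\varphi(0)$. We integrate term by term and use Lemma~\ref{lem:lower}:
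\[
\|\varphi\|_1=\frac{\|\varphi\|_2^2}{\mu-1}\le\frac{2\alpha^{-3}}{\Lambda_\alpha-1}\le24\alpha^{-1},\qquad\alpha\ge1.
\]
The other exponents follow by interpolation.

(iii) For $\alpha>\alpha_0$, the definition of $\alpha_0$ provides a maximiser with $u(0)<1$. For $\alpha=\alpha_0$, take the one from Proposition~\ref{prop:threshold}. A wave $\varphi$ determines $\mu$ through \eqref{eq:steady}, then $u=2\varphi/\mu$, and then $\alpha=P(u)^{-1/3}$. So the resulting map is injective.

(iv) Continuity, monotonicity and the range are given by Lemma~\ref{lem:mono}, Lemma~\ref{lem:lower} and Proposition~\ref{prop:threshold}. The limit follows from \eqref{eq:speed} and (ii).
\end{proof}

The theorem leaves room for the equality $\varphi(0)=\frac\mu2$. To exclude it, we import the cusp asymptotics of Ehrnstr\"om--M{\ae}hlen--Varholm \cite[Main Theorem and its corollary]{EMV}: if $\varphi$ is a bounded, continuous, even solution of \eqref{eq:steady} that is decreasing on $(0,\infty)$ and has $\varphi(0)=\frac\mu2$, then
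\begin{equation}\label{eq:cusp}
\frac\mu2-\varphi(x)=\Big(\sqrt{\frac\pi8}+o(1)\Big)|x|^{1/2}\qquad\text{as }x\to0.
\end{equation}
(The differentiability assumed in \cite{EMV} is automatic, since $\varphi$ is smooth where $\varphi<\frac\mu2$ \cite[Theorem~5.1]{EW}.) The argument below is in the spirit of the known growth of the Morse index for near-extreme Stokes waves; see \cite{Sh}.

\begin{proposition}
No bell-shaped maximiser of \eqref{eq:problem} satisfies $f_\alpha(0)=\alpha$. Hence every wave in Theorem~\ref{thm:main}, including the one at $\alpha_0$, is smooth and satisfies $\varphi<\frac\mu2$.
\end{proposition}

\begin{proof}
Suppose that $u(0)=1$, so that \eqref{eq:cusp} holds. Since $\frac\mu2\Psi''(u)=\mu-2\varphi$, the second-order condition for a constrained maximum reads
\begin{equation}\label{eq:second}
Q(k)\le\int(\mu-2\varphi)k^2\dd x\qquad\text{for all $k\in X$ with $\ip{k}{\Psi'(u)}=0$.}
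\end{equation}
Take $k=\chi_{[-r,r]}-c_ru$, where $c_r=O(r)$ is fixed by the orthogonality condition, and let $r\to0$. The term $c_ru$ changes each side of \eqref{eq:second} by $O(r^2)$. By dominated convergence,
\[
r^{-3/2}Q(\chi_{[-r,r]})=\frac4\pi\int_0^\infty\sqrt{\tanh(\xi/r)}\,\frac{\sin^2\xi}{\xi^{5/2}}\dd\xi\longrightarrow\frac4\pi\cdot\frac{4\sqrt\pi}3>3.
\]
By \eqref{eq:cusp}, however, $r^{-3/2}\int_{-r}^r(\mu-2\varphi)\dd x\to\frac43\sqrt{\pi/2}<2$. This contradicts \eqref{eq:second}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AES} M.~N. Arnesen, M.~Ehrnstr\"om and A.~G. Stefanov, \emph{A maximisation technique for solitary waves: the case of the nonlocally dispersive Whitham equation}, arXiv:2303.14036 (2023).

\bibitem{BCD} H.~Bahouri, J.-Y. Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BL} H.~Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

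\bibitem{EGW} M.~Ehrnstr\"om, M.~D. Groves and E.~Wahl\'en, \emph{On the existence and stability of solitary-wave solutions to a class of evolution equations of Whitham type}, Nonlinearity \textbf{25} (2012), 2903--2936.

\bibitem{EMV} M.~Ehrnstr\"om, O.~I.~H. M{\ae}hlen and K.~Varholm, \emph{On the precise cusped behaviour of extreme solutions to Whitham-type equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{42} (2025), 125--162.

\bibitem{ENW} M.~Ehrnstr\"om, K.~Nik and C.~Walker, \emph{A direct construction of a full family of Whitham solitary waves}, Proc. Amer. Math. Soc. \textbf{151} (2023), 1247--1261.

\bibitem{EW} M.~Ehrnstr\"om and E.~Wahl\'en, \emph{On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 1603--1637.

\bibitem{Herrmann} M.~Herrmann, \emph{Unimodal wavetrains and solitons in convex Fermi--Pasta--Ulam chains}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{140} (2010), 753--785.

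\bibitem{HM} M.~Herrmann and K.~Matthies, \emph{Nonlinear and nonlocal eigenvalue problems: variational existence, decay properties, approximation, and universal scaling limits}, Nonlinearity \textbf{33} (2020), 4046--4074.

\bibitem{Lieb} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein functions: theory and applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Sh} E.~Shargorodsky, \emph{An estimate for the Morse index of a Stokes wave}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 41--59.

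\bibitem{SK} A.~Stefanov and P.~Kevrekidis, \emph{On the existence of solitary traveling waves for generalized Hertzian chains}, J. Nonlinear Sci. \textbf{22} (2012), 327--349.

\bibitem{SW} A.~Stefanov and J.~D. Wright, \emph{Small amplitude traveling waves in the full-dispersion Whitham equation}, J. Dynam. Differential Equations \textbf{32} (2020), 85--99.

\bibitem{TWW} T.~Truong, E.~Wahl\'en and M.~H. Wheeler, \emph{Global bifurcation of solitary waves for the Whitham equation}, Math. Ann. \textbf{383} (2022), 1521--1565.

\bibitem{Whitham} G.~B. Whitham, \emph{Variational methods and applications to water waves}, Proc. Roy. Soc. London Ser. A \textbf{299} (1967), 6--25.

\end{thebibliography}

\end{document}
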